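\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RE}{\mathbb{R}_{\mathrm{e}}}
\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\claim}[1]{\item\underline{#1}\\[0.2em]}

\title{Synthetic Differential Geometry in the Effective Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a model of synthetic differential calculus in Kleene's number realizability. The effective topos is shown to contain an Archimedean ordered local ring which is a field in the sense of Kock, and which satisfies the constancy principle and the Kock--Lawvere axiom for all Weil algebras. Its standard parts are the recursive reals, and its derivative agrees with the $\epsilon$-$\delta$ one. Basic smooth infinitesimal analysis is therefore consistent with Russian constructivism. A second ring in the same topos, which is not a field, also satisfies the integration axiom.

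\medskip\noindent
\textbf{Math.~Subj.~Class.~(MSC 2020):} 18F40, 03F60, 03G30, 03D78

\noindent
\textbf{Keywords:} synthetic differential geometry, Kock--Lawvere axiom, effective topos, realizability

\section*{Introduction}

\subsection*{Overview}

Synthetic differential geometry postulates a ring $R$ in which every map from $D := \{d \in R \mid d^2 = 0\}$ to $R$ has the form $d \mapsto a + bd$ for unique $a, b \in R$. This is the Kock--Lawvere axiom. It contradicts excluded middle, so the theory has to be developed in intuitionistic logic.

Intuitionistic logic has a computational reading, namely realizability. Under it the axiom asks for an algorithm which takes any program for a map $D \to R$ and returns its slope. The known models say nothing about this reading, as they are toposes of sheaves or presheaves on categories of rings~\cite{Dubuc,Kock,MR}. Hellman~\cite{Hellman} discusses the resulting difficulty of explaining what the logic of the theory means. Is there then such a ring in the effective topos $\Eff$~\cite{Hyland}, the world of recursive mathematics? To our knowledge no nontrivial example was known in any realizability topos.

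There are two evident obstacles. First, if nonzero elements are invertible, then no element of $D$ is different from $0$, even though not all of them are equal to $0$. Equality on $R$ is thus not $\lnot\lnot$-stable, and $R$ cannot be a numbered ring of the kind used in computable algebra and analysis. Second, one would like to find the slope by running the program on a new infinitesimal. But a program sees the code of its argument, and by the recursion theorem it can work out in advance which argument we are going to try.

We show that the answer is nevertheless yes. Our ring satisfies all the axioms of Bell's basic smooth infinitesimal analysis~\cite{Bell}: the field and order axioms, existence of square roots, the Kock--Lawvere axiom and the constancy principle (Theorem~\ref{thm:elem}). The same construction gives a ring with the integration axiom (Theorem~\ref{thm:glob}). We do not obtain the field axiom and the integration axiom in one and the same ring.

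The closest earlier results are the following. Sheaf models can be built constructively (see~\cite{CHS}), but the ring then lives in a new topos of sheaves, and not in the base. In $\Eff$ itself, Phoa's principle~\cite{Phoa} is an analogue of the Kock--Lawvere axiom for the lattice of semidecidable truth values. Automatic differentiation computes slopes for programs written against an abstract arithmetic interface, using fresh tags for infinitesimals~\cite{SP} or general Weil algebras~\cite{Ishii}. We borrow the idea of a fresh tag, but must cope with arbitrary Turing machines.

The paper is divided as follows.
\begin{itemize}
\item Section~\ref{sec:setting} recalls what we need about $\Eff$ and lists the axioms. Its results are well known.
\item Section~\ref{sec:construction} constructs the ring. Its elements are terms, and equations between them need certificates which cannot be computed from the terms. The system of certificates is new. It combines the quantifier ``for all but finitely many'', as used for fresh names by Gabbay and Pitts~\cite{GP} and in Pitts's local operator on $\Eff$ (see~\cite{LvO}), with a generic set in the style of Cohen and Feferman~\cite{Feferman}.
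\item Section~\ref{sec:KL} proves the Kock--Lawvere axiom. That congruence preserving maps tend to be polynomials is a familiar theme in universal algebra~\cite{KP}; the effective version given here is new.
\item Section~\ref{sec:diff} compares the synthetic derivative with the usual one, and proves the constancy principle and the integration axiom. It is new.
\item Section~\ref{sec:models} specializes the results to two rings, and shows by standard arguments that two further features of sheaf models cannot be had in $\Eff$.
\end{itemize}

\subsection*{Terminology and Notation}

\begin{itemize}
\item We reason classically, except where a statement is said to be made in $\Eff$.
\item Finite objects are identified with their numerical codes, and $\varphi_e$ is the $e$-th partial computable function. A map on a set $P \subseteq \NN$ is \emph{computable} when it is the restriction of some $\varphi_e$.
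\item A number $k$ is a \emph{name} of $r \in \RR$ when $\varphi_k$ is a total sequence of rationals with $|\varphi_k(n) - r| \leq 2^{-n}$. A real is \emph{computable} when it has a name.
\item A map between sets of computable reals is \emph{Markov computable} when a name of the value can be computed from any name of the argument.
\item The ideal generated by a set or a tuple $H$ is $(H)$. Tuples are subtracted componentwise.
\item The $i$-th derivative of a function $F$ in its first argument is $F^{(i)}$.
\end{itemize}

\section{Realizability Setting}\label{sec:setting}

\subsection{The Effective Topos}

We use the following facts; see~\cite{Hyland,vO}.
\begin{itemize}
\item Every $P \subseteq \NN^n$ determines a $\lnot\lnot$-stable predicate on numbers in $\Eff$. A formula is \emph{almost negative} when it is built from such predicates and $\Sigma^0_1$ formulae by $\land$, $\Rightarrow$ and numerical $\forall$. In $\Eff$ it is equivalent to the stable predicate determined by its classical extension.
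\item Markov's principle and dependent choice hold in $\Eff$. So does the extended Church's thesis \textbf{ECT}: for almost negative $P$ and arbitrary $\psi$, both possibly with parameters,
\[ \forall m\, \big(P(m) \Rightarrow \exists n\, \psi(m,n)\big) \implies \exists e\, \forall m\, \big(P(m) \Rightarrow \varphi_e(m){\downarrow} \land \psi(m, \varphi_e(m))\big). \]
\item The real numbers object $\RE$ is the set of names modulo naming the same real. By the theorem of Kreisel, Lacombe, Shoenfield and Ceitin~\cite{KLS,Ceitin}, a Markov computable map on the computable reals is continuous, and in $\Eff$ every map $\RE \to \RE$ is $\epsilon$-$\delta$-continuous. The same holds on closed intervals with computable endpoints, as they are retracts.
\end{itemize}
This determines the shape of our proofs. Given a map in $\Eff$, we use \textbf{ECT} to replace it with programs whose specification is almost negative. We then describe an algorithm which produces the required witnesses from these programs. Its correctness is again almost negative, so it may be verified classically.

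We also need the fact that the set of names is productive.

\begin{lemma}\label{lem:fresh}
From a name $k$ of $r$ and a program enumerating a set $L$ of names, one can compute an injective sequence of names of $r$, none of which is in $L$.
\end{lemma}
\begin{proof}
By the recursion theorem compute $y$ such that $\varphi_y(n)$ is undefined if $y$ is enumerated into $L$ within $n$ steps, and equals $\varphi_k(n)$ otherwise. If $y$ were in $L$, it would not be a name. Thus $y \notin L$ and $\varphi_y = \varphi_k$. Repeat with $L \cup \{y\}$.
\end{proof}

\subsection{Smooth Lines}

A \emph{Weil presentation} is a finite set $w \subseteq \QQ[X_1, \ldots, X_n]$, $n \geq 1$, of polynomials without constant terms which includes all monomials of some positive degree. From $w$ we can compute monomials $\mu_1, \ldots, \mu_m$ which form a basis of the Weil algebra $W := \QQ[X]/(w)$. For a commutative $\QQ$-algebra $R$ let
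\[ D_w := \{ d \in R^n \mid g(d) = 0 \text{ for all } g \in w \}. \]
The presentation $\{X^2\}$ gives $D$. The rest of this subsection takes place in $\Eff$.

Suppose we have a ring homomorphism $\st\colon R \to \RE$, the \emph{standard part}. We write $x < y$ for $\st x < \st y$, and $x \leq y$ for $\lnot(y < x)$. An \emph{interval} is either $R$ or a set $\{x \in R \mid a \leq x \leq b\}$ with $a < b$.

\begin{definition}\label{def:line}
A commutative $\QQ$-algebra $R$ with a surjective homomorphism $\st\colon R \to \RE$ is a \emph{smooth line} when it has the following four properties.
\begin{itemize}
\item[(St)] $\st x = 0$ if and only if $\lnot\lnot(x = 0)$.
\item[(KL)] For every Weil presentation $w$ and every $f\colon D_w \to R$ there is a unique $a \in R^m$ such that $f(d) = \sum_l a_l \mu_l(d)$ for all $d \in D_w$.
\end{itemize}
By (KL), a map $f\colon U \to R$ on an interval has a derivative $f'\colon U \to R$, determined by $f(x+d) = f(x) + f'(x) d$ for $d \in D$. By (St) and stability of equality in $\RE$, it induces $\overline{f}\colon \st(U) \to \RE$ with $\overline{f}(\st x) = \st f(x)$.
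\begin{itemize}
\item[(Con)] If $f' = 0$, then $f$ is constant.
\item[(Der)] At every point, $\overline{f'}$ is the $\epsilon$-$\delta$ derivative of $\overline{f}$.
\end{itemize}
\end{definition}

The order of a smooth line inherits its properties from $\RE$. It is irreflexive, transitive, Archimedean, compatible with addition and with multiplication by positive elements, and satisfies $0 < 1$ and $0 < x \lor x < 1$. By (St) and Markov's principle, $x \neq y$ implies $x < y \lor y < x$. These include the usual order axioms~\cite{Bell,OConnor}. We consider three further axioms.
\begin{itemize}
\item[(Fld)] If $\lnot(x_1 = 0 \land \ldots \land x_n = 0)$, then some $x_i$ is invertible.
\item[(Sqrt)] Every $x > 0$ has a positive square root.
\item[(Int)] For every interval $U$, $a \in U$ and $f\colon U \to R$ there is a unique $g\colon U \to R$ with $g' = f$ and $g(a) = 0$.
\end{itemize}
Applying (Fld) to $x$ and $1 - x$ shows that it makes $R$ a local ring.

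\section{Construction of the Line}\label{sec:construction}

The ring will consist of terms in variables which stand for real numbers and for nilpotents. Classically, any two terms with the same standard part will be equal. The whole infinitesimal structure lies in the difficulty of finding the evidence for such equalities.

\subsection{Terms}

We first say which function symbols may be used.

\begin{definition}
A \emph{stock} is a sequence $\F$ of real analytic functions, each defined on an open subset of some $\RR^n$, $n \in \NN$, such that:
\begin{itemize}
\item from the index of $F \in \F$ one can compute its arity, an enumeration of open rational boxes with union $\dom F$, and a program which approximates $F(p)$ from approximations of $p$, for all $p \in \dom F$;
\item $\F$ contains the polynomials over $\QQ$, and is closed under composition and partial differentiation, with computable indices in each case.
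\end{itemize}
\end{definition}

Fix a stock $\F$ until Section~\ref{sec:models}.

\begin{definition}
A \emph{type} is a computable real or a Weil presentation. We introduce pairwise disjoint \emph{blocks} of variables, each with a type and a \emph{label}.
\begin{itemize}
\item For every computable real $r$ and every name $k$ of $r$ there is a block of type $r$ with label $k$. It consists of one \emph{real variable} $x$, and $\st x := r$.
\item For every Weil presentation $w$ in $n$ indeterminates and every name $k$ (of any real) there is a block of type $w$ with label $k$. It consists of $n$ \emph{nilpotent variables} with standard part $0$.
\end{itemize}
A \emph{term} is an expression $t = F(v_1, \ldots, v_n)$ where $F \in \F$ and the $v_i$ are variables with $(\st v_1, \ldots, \st v_n) \in \dom F$. Its standard part $\st t$ is the value of $F$ at that point. The term is \emph{infinitesimal} when $\st t = 0$.
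\end{definition}

Blocks are coded by their labels (and by $w$ in the second case). The set $T$ of terms is then arithmetical, and a name of $\st t$ can be computed from $t$. By closure under composition we can effectively apply members of $\F$ to terms, provided the standard parts lie in the domain. Likewise we can form the term $s[t/u]$, in which a block $u$ is replaced by a tuple $t$ of terms with the same standard parts.

For a finite set $B$ of blocks let $A_B$ be the ring of formal power series over $\RR$ in the indeterminates $v - \st v$, where $v$ ranges over the variables of $B$, modulo the relations $g(u) = 0$ for all $u \in B$ of type $w$ and $g \in w$. This is a complete Noetherian local ring; denote its maximal ideal by $\mathfrak{m}_B$. For $B \subseteq B'$ the ring $A_B$ is a retract of $A_{B'}$, the retraction setting the other indeterminates to zero. Let
\[ A := \bigcup_B A_B, \]
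and let $\pi_B\colon A \to A_B$ be the retraction. An element \emph{does not involve} a block $u$ when it lies in some $A_B$ with $u \notin B$. Each term denotes an element of $A$, namely its Taylor series, and we use the same symbol for both. In the same way $F(p, z) \in A$ is defined when $z$ is a tuple of variables and $p$ a tuple of arbitrary reals with $(p, \st z) \in \dom F$.

Call an ideal $I \subseteq A$ \emph{small} when it is given by finitely many infinitesimal terms as generators. A tuple $t$ of terms \emph{fits} the type $r$ modulo $I$ when it is a single term with $\st t = r$. It fits the type $w$ modulo $I$ when $g(t) \in I$ for all $g \in w$; its components are then infinitesimal.

\begin{lemma}\label{lem:subst}
Let $I$ be a small ideal, and $u$ a block which does not occur in its generators.
\begin{enumerate}
\item If $t$ fits the type of $u$ modulo $I$, there is a ring endomorphism of $A/I$ which fixes the elements not involving $u$, and sends each term $s$ to $s[t/u]$.
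\item Let $u$ have type $w$, and let $a_1, \ldots, a_m \in A$ not involve $u$. If $\sum_l a_l \mu_l(u) \in I$, then all $a_l$ are in $I$.
\item Let $u$ be a real variable $x$ of type $r$, and let $a_n \in A_B$ for $n \in \NN$, where $u \notin B$. Then $\sum_n a_n (x - r)^n \in I$ if and only if all $a_n$ are in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B$ contains the blocks of the generators, let $I_B$ be the ideal which they generate in $A_B$. Applying $\pi_B$ shows that $I \cap A_B = I_B$. We consider only such $B$.
\begin{enumerate}
\item Let $B$ contain $u$ and the blocks of $t$. Substituting $t - \st t$ for $u - \st u$ in power series defines a homomorphism into $A_B/I_B$. It kills the defining relations of $A_B$ and the generators of $I$, so it induces an endomorphism of $A_B/I_B$. These are compatible as $B$ grows.
\item For large $B \not\ni u$ we have $A_{B \cup \{u\}} = A_B \otimes_\QQ W$ and $I_{B \cup \{u\}} = I_B \otimes_\QQ W$.
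\item We have $A_{B \cup \{u\}} = A_B[[x - r]]$, and $I_{B \cup \{u\}} = I_B[[x - r]]$ because $I_B$ is finitely generated.\qedhere
\end{enumerate}
\end{proof}

\subsection{Certificates}

A certificate is a number which licenses finitely many equations. We want it to be impossible for a program to manufacture them. Apart from passing on the equations it was given, a program should be able to use only a fixed finite set of equations, with a computable bound on the labels in it. The next proposition makes this precise.

\begin{proposition}\label{prop:cert}
There exist a set $C \subseteq \NN$ and, for every $c \in C$, a finite set $E_c$ of infinitesimal terms, such that the following holds for the ideals $I_c := (E_c)$.
\begin{itemize}
\item[(C1)] Every finite set of infinitesimal terms equals some $E_c$.
\item[(C2)] All labels occurring in $E_c$ are at most $c$.
\item[(C3)] Let $J \subseteq \NN$ be arithmetical, $j \mapsto H_j$ a computable map from $J$ to finite sets of infinitesimal terms, and $X_j \subseteq A$ arbitrary sets. Suppose that a program $\psi$, given $j \in J$ and $c \in C$ with $H_j \subseteq I_c$, returns $\psi(j,c) \in C$ with $X_j \subseteq I_{\psi(j,c)}$. Then from a formula defining $J$ and the programs for $H$ and $\psi$ one can compute $c^* \in C$ such that
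\[ X_j \subseteq I_{c^*} + (H_j) \qquad \text{for all } j \in J. \]
\end{itemize}
\end{proposition}
\begin{proof}
A \emph{token} is (the code of) a triple $\langle j, H, n \rangle$ where $j, n \in \NN$ and $H$ is a finite set of infinitesimal terms. A \emph{task} is (the code of) a triple $m = \langle J, H, \psi \rangle$ where $J$ is an arithmetical formula in one variable, $H$ is a program which returns a finite set $H_j$ of infinitesimal terms for each $j \in J$, and $\psi$ is any program with two arguments. For a given task and $j \in J$ write
\[ a_{j,n} := \langle j, H_j, n \rangle, \qquad \psi_{j,n} := \psi(j, 2 a_{j,n}). \]

\begin{itemize}
\claim{supports}
We define a partial map $\supp$ from $\NN$ to finite sets of tokens by transfinite recursion. We start with $\supp(2a) := \{a\}$ for every token $a$, and take unions at limit stages. At a given stage, call a finite set $S$ of tokens a \emph{bound} for the task $m$ when
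\begin{quote}
for every $j \in J$ and all but finitely many $n$, the set $\supp(\psi_{j,n})$ is defined and contained in $S \cup \{a_{j,n}\}$.
\end{quote}
Suppose $m$ has a bound. Let $S_m$ be the set of tokens which, for some $j \in J$, belong to $\supp(\psi_{j,n})$ for infinitely many $n$. Since the $a_{j,n}$ are distinct, $S_m$ is contained in every bound $S$. It is itself a bound because, for fixed $j$, each of the finitely many tokens of $S \setminus S_m$ occurs for only finitely many $n$. It does not change at later stages since for each $j$ only finitely many $\supp(\psi_{j,n})$ are still undefined. At the next stage we put $\supp(2m+1) := S_m$.

The process eventually stops. For the resulting map, $\supp(2m+1)$ is defined if and only if $m$ is a task with a bound, and it is then the least bound.

\claim{genuine tokens}
Call a token $\langle j, H, n \rangle$ \emph{allowed} when it does not belong to $\supp(c)$ for any $c$ smaller than some label occurring in $H$. For fixed $j$ and $H$ this excludes only finitely many $n$.

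We build disjoint finite sets $P$ and $N$ of tokens, initially empty, with all tokens in $P$ allowed. We enlarge them in $\omega$ steps of two kinds.
\begin{enumerate}
\item For every pair $j, H$, at infinitely many steps we add to $P$ an allowed token $\langle j, H, n \rangle \notin P \cup N$.
\item For every task $m$, at one step we look for an allowed token $a_{j,n} \notin N$, $j \in J$, such that $\supp(\psi_{j,n})$ either is undefined or contains a token $b \notin P \cup \{a_{j,n}\}$. (Divergence of $\psi_{j,n}$ counts as the first case.) If there is one, we add it to $P$, and in the second case we also add $b$ to $N$. Otherwise we do nothing.
\end{enumerate}
A token is \emph{genuine} when it is eventually put in $P$. Let $C$ consist of those $c$ for which $\supp(c)$ is defined and contains only genuine tokens. Let $E_c$ be the union of the middle components of the tokens in $\supp(c)$.

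\claim{the three properties}
Property (C1) holds by the steps of the first kind, and (C2) holds because genuine tokens are allowed.

Let $m$ be a task as in (C3), and put $c^* := 2m + 1$. We did nothing at the step devoted to $m$, since otherwise $c = 2a_{j,n}$ would be in $C$, with $E_c = H_j$ and $\psi(j,c) \notin C$. For each $j \in J$, all but finitely many $a_{j,n}$ were allowed and outside $N$ at that step. Hence the set $P$ of that step is a bound for $m$, and so $c^* \in C$.

Given $j \in J$, infinitely many $a_{j,n}$ are genuine, so one of them satisfies $\supp(\psi_{j,n}) \subseteq \supp(c^*) \cup \{a_{j,n}\}$. Then $X_j \subseteq I_{\psi_{j,n}} \subseteq I_{c^*} + (H_j)$.\qedhere
\end{itemize}
\end{proof}

We call $c \in C$ a \emph{certificate for} the elements of $I_c$. Fix $c_0 \in C$ with $E_{c_0} = \emptyset$. Certificates can be \emph{merged}: from $c, c' \in C$ we can compute $c'' \in C$ with $I_c + I_{c'} \subseteq I_{c''}$. This is (C3) for $J = \{0, 1\}$, $H_j = \emptyset$, $X_0 = I_c$ and $X_1 = I_{c'}$.

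\subsection{The Ring}

\begin{definition}
In $\Eff$, regard $T$ and $\{(s,t,c) \in T^2 \times C \mid s - t \in I_c\}$ as stable predicates, and let
\[ s \sim t \iff \exists c \in C .\ s - t \in I_c, \qquad\qquad R := T/{\sim}. \]
\end{definition}

The relation $\sim$ is clearly symmetric. It is reflexive because of $c_0$, and transitive because certificates can be merged. The class of $t$ is denoted by $[t]$.

\begin{proposition}\label{prop:ring}
In $\Eff$, each $F \in \F$ acts on those tuples from $R$ whose standard parts lie in $\dom F$, and identities between functions in $\F$ remain valid in $R$. In particular $R$ is a commutative $\QQ$-algebra. The map $\st\colon R \to \RE$ is a surjective homomorphism which satisfies (St).
\end{proposition}
\begin{proof}
Equivalent terms have the same standard part since $E_c$ consists of infinitesimal terms. For tuples $s, t$ with the same standard parts we have $F(s) - F(t) \in (s - t)$, as for any power series, so the action respects $\sim$. The two sides of an identity have the same Taylor series, so $c_0$ is a certificate for their difference. Surjectivity of $\st$ is witnessed by the real variables.

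If $\lnot\lnot(x = 0)$, then $\st x = 0$ because equality in $\RE$ is stable. The converse says that for an infinitesimal term it is not the case that every $c$ fails to be its certificate. This is almost negative, and true by (C1).
\end{proof}

\section{The Kock--Lawvere Axiom}\label{sec:KL}

Property (C3) turns a map on $R$ into a computable map on terms which preserves congruences. We now show that such a map is determined by its value at one block, and that a suitable block can be computed. The block has to avoid the equations available to the program, which (C2) permits. It also has to avoid the parameters available to the program, which Lemma~\ref{lem:fresh} permits.

\begin{lemma}\label{lem:interp}
Let $\tau$ be a type (given by a name if it is a real), $e$ a computable map from blocks of type $\tau$ to terms, and $c \in C$. Suppose that
\[ e(u) - e(v) \in I_c + (u - v) \]
for all blocks $u, v$ of type $\tau$. Then from these data one can compute a block $y$ of type $\tau$ with the following property. If $I \supseteq I_c$ is a small ideal, $t$ fits $\tau$ modulo $I$, and a term $s$ satisfies
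\[ s - e(v) \in I + (v - t) \qquad \text{for all blocks $v$ of type $\tau$,} \]
then $s - e(y)[t/y] \in I$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fresh} compute distinct blocks $z_0, z_1, \ldots$ of type $\tau$. The labels of the $z_j$ and the labels occurring in the terms $e(z_j)$ form a computably enumerable set $L$ of names. Using Lemma~\ref{lem:fresh} again, compute a block $y$ of type $\tau$ whose label is greater than $c$ and not in $L$.

By (C2), $y$ does not occur in $E_c$, so Lemma~\ref{lem:subst}(1) lets us substitute $z_j$ for $y$ modulo $I_c$. This fixes $e(z_j)$ and kills $y - z_j$. The hypothesis therefore gives
\[ e(y)[z_j/y] - e(z_j) \in I_c \qquad \text{for all } j. \]

Now take $I$, $t$, $s$ as stated. Choose $j$ such that $z_j$ occurs in none of $s$, $t$, $e(y)$ and the generators of $I$. We have $s - e(y)[z_j/y] \in I + (z_j - t)$. Substituting $t$ for $z_j$ modulo $I$ yields $s - e(y)[t/y] \in I$.
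\end{proof}

\begin{theorem}\label{thm:KL}
In $\Eff$ the ring $R$ satisfies (KL).
\end{theorem}
\begin{proof}
Take a Weil presentation $w$, containing all monomials of degree $N$.
\begin{itemize}
\claim{existence}
Let $P$ be the set of pairs $(t, c)$ where $c \in C$ and $t$ fits $w$ modulo $I_c$. In $\Eff$ the map $P \to D_w$, $(t,c) \mapsto [t]$, is surjective. Given $f\colon D_w \to R$, two applications of \textbf{ECT} provide
\begin{itemize}
\item a program $e\colon P \to T$ with $f[t] = [e(t,c)]$, and
\item a program $e'$ which takes $(s,b), (t,c) \in P$ and a certificate for the components of $s - t$, and returns a certificate for $e(s,b) - e(t,c)$.
\end{itemize}
It suffices to compute terms $a_1, \ldots, a_m$ from $w$, $e$, $e'$, and then from any $(t,c) \in P$ a certificate for $e(t,c) - \sum_l a_l \mu_l(t)$.

Every block $u$ of type $w$ gives an element $(u, c_0) \in P$; write $e(u) := e(u, c_0)$. Apply (C3) to $e'$, with $J$ the set of pairs of such blocks and $H_{(u,v)}$ the components of $u - v$. This computes $c_1 \in C$ such that $e(u) - e(v) \in I_{c_1} + (u - v)$ for all $u, v$. Let $y$ be the block given by Lemma~\ref{lem:interp}, and write $e(y) = F(y, z)$ where the variables $z$ are not in $y$. Compute rationals $q_{\alpha, l}$ with $X^\alpha \equiv \sum_l q_{\alpha,l}\, \mu_l$ modulo $(w)$, and define
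\[ a_l := \sum_{|\alpha| < N} \frac{q_{\alpha,l}}{\alpha!}\, (\partial_y^\alpha F)(0, z). \]
By Taylor's formula, $F(t,z) - \sum_l a_l \mu_l(t) \in I_c$ for every $(t,c) \in P$.

Given $(t,c) \in P$, apply (C3) to $e'$ once more, with $J$ the set of blocks $v$ of type $w$ and $H_v$ the components of $v - t$. This computes $c_2 \in C$ such that $e(t,c) - e(v) \in I_{c_2} + (v - t)$ for all $v$. Merge $c$, $c_1$, $c_2$ into $c_3$. Lemma~\ref{lem:interp} gives $e(t,c) - F(t,z) \in I_{c_3}$, so $c_3$ is the required certificate.

\claim{uniqueness}
Suppose $\sum_l [a_l] \mu_l(d) = 0$ for all $d \in D_w$. By \textbf{ECT} some program takes every block $v$ of type $w$ to a certificate for $\sum_l a_l \mu_l(v)$. By (C3) with $H_v = \emptyset$ we compute one certificate $c$ for all of these elements. Some $v$ occurs neither in $E_c$ nor in the $a_l$. By Lemma~\ref{lem:subst}(2), $c$ is a certificate for every $a_l$.\qedhere
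\end{itemize}
\end{proof}

\section{Differentiation Theorems}\label{sec:diff}

So far we have compared the values of a map only at arguments with the same standard part. The remaining axioms relate different standard parts. For instance, if $\st$ had a section $\sigma$, then $\sigma \circ \st$ would be a nonconstant map with derivative zero. We will exclude such maps by playing the effective uncountability of the reals against the countability of the stock.

\subsection{Presentations and Tests}

Let $V$ be $\RR$ or a nondegenerate closed interval with computable endpoints, and let $T_V$ be the set of terms with standard part in $V$.

\begin{definition}
A \emph{presentation} on $V$ is a triple $(e_0, e_1, c)$ where $e_0, e_1\colon T_V \to T$ are computable, $c \in C$, and
\begin{align}
e_i(s) - e_i(t) &\in I_c + (s - t), \label{eq:P1}\\
e_0(t + \varepsilon) - e_0(t) - e_1(t)\,\varepsilon &\in I_c \label{eq:P2}
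\end{align}
for $i \in \{0,1\}$, all $s, t \in T_V$ with $\st s = \st t$, and all variables $\varepsilon$ of type $\{X^2\}$.
\end{definition}

\begin{lemma}\label{lem:pres}
In $\Eff$, for every map $f$ from an interval to $R$ there is a presentation with $f[t] = [e_0(t)]$ and $f'[t] = [e_1(t)]$. If $f' = 0$, we may take $e_1 = 0$.
\end{lemma}
\begin{proof}
Choose terms for the endpoints, if any. Then $T_V$ is a stable, arithmetically defined set which covers the interval. By \textbf{ECT} we obtain $e_0$ and $e_1$, as well as programs which turn certificates for $s - t$ into certificates for $e_i(s) - e_i(t)$, and a program which gives certificates for the left-hand side of~\eqref{eq:P2}. Apply (C3) to each of them, with $H = \{s - t\}$ and $H = \emptyset$ respectively, and merge the results.
\end{proof}

Fix a presentation and write $I := I_c$; the symbol $\equiv$ denotes congruence modulo $I$. Since one certificate now serves for all arguments, most of what follows need not be uniform in the presentation.

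\begin{lemma}\label{lem:local}
From a presentation and a name of $r \in V$ one can compute $F \in \F$ and a tuple $z$ of distinct variables such that $e_i(t) \equiv F^{(i)}(t, z)$ for $i \in \{0,1\}$ and all terms $t$ with $\st t = r$.
\end{lemma}
\begin{proof}
By~\eqref{eq:P1}, Lemma~\ref{lem:interp} applies to $e_0$ and the type $r$. Writing $e_0(y) = F(y, z)$, and using~\eqref{eq:P1} again, we get the claim for $i = 0$. Then~\eqref{eq:P2} says that $\big(F^{(1)}(t,z) - e_1(t)\big)\varepsilon \in I$ for every $\varepsilon$. Take $\varepsilon$ which occurs in none of $t$, $z$, $e_1(t)$, $E_c$, and use Lemma~\ref{lem:subst}(2).
\end{proof}

To bring in real analysis we measure elements of $A/I$ by linear functionals.

\begin{definition}
An $\RR$-linear map $\lambda\colon A \to \RR$ is a \emph{test} when it vanishes on $I$, takes computable values on monomials in the indeterminates, and factors through $A \xrightarrow{\pi_B} A_B \to A_B/\mathfrak{m}_B^N$ for some finite $B$ and $N \in \NN$. We call $B$ a \emph{carrier} of $\lambda$.
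\end{definition}

The standard part is a test with empty carrier. The value of a test at a term is a fixed finite combination of Taylor coefficients, so a name for it can be computed from the term. If a variable $v$ is outside a carrier of $\lambda$, then $\lambda$ vanishes on the ideal $(v - \st v)$.

\begin{lemma}\label{lem:tests}
\
\begin{enumerate}
\item If all tests vanish at $a \in A$, then $a \in I$.
\item If $\lambda$ is a test and the real variable $x$ does not occur in $E_c$, then $\lambda \circ \partial_x$ is a test.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Let $a \notin I$, and take $B$ such that $a$ and $E_c$ lie in $A_B$. By Krull's intersection theorem $a \notin I_B + \mathfrak{m}_B^N$ for some $N$. The finite-dimensional space $A_B/\mathfrak{m}_B^N$ has a basis of monomials in which all monomials have rational coordinates. The image of $I_B$ is spanned by monomial multiples of the terms in $E_c$, and these have computable coordinates. As the computable reals form a field, the annihilator of this image has a basis with computable coordinates. One of its members is nonzero at $a$, and it gives a test since $\pi_B(I) = I_B$.
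\item The derivation $\partial_x$ kills the generators of $I$, so it maps $I$ into $I$. Add $x$ to the carrier, and increase $N$ by one.\qedhere
\end{enumerate}
\end{proof}

For a test $\lambda$ and a computable $r \in V$ define
\[ h_i^\lambda(r) := \lambda(e_i(x)), \]
where $x$ is any variable of type $r$ outside a carrier of $\lambda$. By~\eqref{eq:P1} this does not depend on $x$. Hence $h_i^\lambda$ is Markov computable, and therefore continuous. For $q \in V \cap \QQ$, and for $r$, $F$, $z$ as in Lemma~\ref{lem:local}, we have
\begin{equation}\label{eq:h}
h_i^\lambda(q) = \lambda(e_i(q)), \qquad\qquad h_i^\lambda(r) = \lambda\big(F^{(i)}(r, z)\big),
\end{equation}
the first by~\eqref{eq:P1} and the second by that lemma.

\subsection{The Mean Value Inequality}

The parameters $z$ in~\eqref{eq:h} depend on $r$, and the set of all variables cannot be enumerated. We first show that an enumerable set of them suffices.

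\begin{lemma}\label{lem:family}
For every test $\lambda$ there is a sequence $\G$ of analytic functions on uniformly effectively open subsets of $\RR$, uniformly computable together with their derivatives, such that for every computable $r \in V$ some $g \in \G$ satisfies $g(r) = h_0^\lambda(r)$ and $g'(r) = h_1^\lambda(r)$.
\end{lemma}
\begin{proof}
Let $L$ consist of the blocks in a carrier of $\lambda$, in $E_c$, and in the terms $e_i(q)$ for $i \in \{0,1\}$ and $q \in V \cap \QQ$. This set is computably enumerable. Let $\G$ list the functions $p \mapsto \lambda(G(p, v))$ where $G \in \F$ and $v$ is a tuple of variables from $L$. Each is a finite linear combination, with computable coefficients, of partial derivatives of $G$ at $(p, \st v)$. So $\G$ has the required effectivity.

Given $r$, take $F$ and $z$ from Lemma~\ref{lem:local}. Split $z$ as $(z', z'')$, where $z''$ consists of the real variables outside $L$. For $i \in \{0,1\}$ the function
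\[ \Phi_i(\rho) := \lambda\big(F^{(i)}(r, z', \rho)\big) \]
is analytic for $\rho$ near $\st z''$. For any multi-index $\alpha$, the map $\lambda_\alpha := \lambda \circ \partial_{z''}^\alpha$ is a test by Lemma~\ref{lem:tests}(2). Since $z''$ lies outside the carrier of $\lambda$, \eqref{eq:h} gives
\[ (\partial^\alpha \Phi_i)(\st z'') = \lambda_\alpha\big(F^{(i)}(r, z)\big) = h_i^{\lambda_\alpha}(r). \]
If $\alpha \neq 0$, then $h_i^{\lambda_\alpha}(q) = \lambda_\alpha(e_i(q)) = 0$ for all $q \in V \cap \QQ$, because no variable of $z''$ occurs in $e_i(q)$. By continuity $h_i^{\lambda_\alpha}(r) = 0$. Thus $\Phi_i$ is constant near $\st z''$, with value $h_i^\lambda(r)$.

Choose a rational $\rho$ close enough to $\st z''$, and let $g(p) := \lambda(F(p, z', \rho))$. Then $g^{(i)}(r) = \Phi_i(\rho) = h_i^\lambda(r)$. The variables of $z'$ outside $L$ are nilpotent and outside the carrier, so replacing them by $0$ does not change $g$. Hence $g \in \G$.
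\end{proof}

\begin{lemma}\label{lem:mono}
Let $p < q$ be rationals, and $h$ a Markov computable map on the computable points of $[p,q]$. Suppose that its graph is covered by the graphs of a uniformly computable sequence of strictly increasing functions $g_n$ on compact rational intervals. Then $h(p) \leq h(q)$.
\end{lemma}
\begin{proof}
Call a rational rectangle $[p', q'] \times [\alpha, \beta]$ \emph{descending} when $p \leq p' < q' \leq q$ and $h(q') < \alpha < \beta < h(p')$. Suppose $h(p) > h(q)$, so that a descending rectangle exists.

We claim that for each $n$ every descending rectangle contains arbitrarily small descending rectangles which miss the graph of $g_n$. Choose $b_0 < b_1$ in $(\alpha, \beta)$ which are not values of $h$ at rationals. For $i \in \{0,1\}$ bisect $[p', q']$ repeatedly, passing to the right half if the value of $h$ at the midpoint exceeds $b_i$, and to the left half otherwise. Then $h > b_i$ at all left endpoints, and $h < b_i$ at all right endpoints. Let $r_i$ be the limit. If the two bisections ever separate, the one for $b_0$ goes to the right, so $r_1 \leq r_0$. Since $g_n$ is strictly increasing, one of the points $(r_i, b_i)$ is not on its graph. The graph is closed, so a late interval of that bisection, multiplied by a small rational interval around $b_i$, proves the claim.

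Being descending and missing the graph of $g_n$ are semidecidable properties of a rectangle. We can thus compute nested descending rectangles, the $n$-th of which has diameter below $2^{-n}$ and misses the graph of $g_n$. Their common point $(r, b)$ is computable, and $h(r) = b$ by continuity. This point of the graph of $h$ is on no $g_n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:mvt}
Let $\lambda$ be a test, let $p < q$ be rationals in $V$, and $\alpha, \beta \in \QQ$. If $\alpha < h_1^\lambda(r) < \beta$ for all computable $r \in [p,q]$, then
\[ \alpha\,(q - p) \leq h_0^\lambda(q) - h_0^\lambda(p) \leq \beta\,(q - p). \]
\end{proposition}
\begin{proof}
Enumerate the pairs $(g, K)$ where $g \in \G$, and $K \subseteq \dom g$ is a compact rational interval on which $g' > \alpha$. The functions $r \mapsto g(r) - \alpha r$ on $K$ are strictly increasing. By Lemma~\ref{lem:family} their graphs cover the graph of $r \mapsto h_0^\lambda(r) - \alpha r$ over $[p,q]$. Lemma~\ref{lem:mono} gives the first inequality. For the second use the test $-\lambda$.
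\end{proof}

\begin{corollary}\label{cor:const}
If $e_1 = 0$, then $e_0(s) \equiv e_0(t)$ for all $s, t \in T_V$.
\end{corollary}
\begin{proof}
For every test $\lambda$ we have $h_1^\lambda = 0$, so $h_0^\lambda$ is constant by Proposition~\ref{prop:mvt} and continuity.

Take $t \in T_V$, let $r := \st t$, and let $F$, $z$ be as in Lemma~\ref{lem:local}. Choose a variable $x$ of type $r$ which occurs in neither $z$ nor $E_c$. Then $F^{(1)}(x,z) \in I$, so $F(x,z) \equiv F(r,z)$ by Lemma~\ref{lem:subst}(3). Substituting $t$ for $x$ gives $e_0(t) \equiv F(r,z)$. By~\eqref{eq:h}, $\lambda(e_0(t)) = h_0^\lambda(r)$, which does not depend on $t$. Now use Lemma~\ref{lem:tests}(1).
\end{proof}

\subsection{Constancy and Integration}

\begin{theorem}\label{thm:line}
For every stock, $R$ is a smooth line in $\Eff$.
\end{theorem}
\begin{proof}
We have (St) by Proposition~\ref{prop:ring} and (KL) by Theorem~\ref{thm:KL}. Take $f\colon U \to R$, and its presentation $(e_0, e_1, c)$ from Lemma~\ref{lem:pres}.
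\begin{itemize}
\claim{(Con)}
If $f' = 0$, then by Corollary~\ref{cor:const} the number $c$ is a certificate for all differences $e_0(s) - e_0(t)$. So $f$ is constant.
\claim{(Der)}
For $\lambda = \st$ we have $h_0^\lambda = \overline{f}$ and $h_1^\lambda = \overline{f'}$. For this test Proposition~\ref{prop:mvt} is an almost negative statement about presentations, so it holds in $\Eff$. Given $r \in \st(U)$ and $\epsilon > 0$, continuity of $\overline{f'}$ provides a ball around $r$ in $\st(U)$ on which $|\overline{f'} - \overline{f'}(r)| < \epsilon$. Then
\[ \big|\overline{f}(q) - \overline{f}(p) - \overline{f'}(r)\,(q - p)\big| \leq 2\epsilon\,|q - p| \]
for all rationals $p, q$ in the ball. By continuity of $\overline{f}$ this holds for all its points, in particular for $p = r$.\qedhere
\end{itemize}
\end{proof}

Call a stock \emph{global} when each of its members is defined on the whole of $\RR^n$. In this case the local description in Lemma~\ref{lem:local} is valid everywhere.

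\begin{theorem}\label{thm:global}
Let $\F$ be a global stock. The following holds in $\Eff$.
\begin{enumerate}
\item Every map $f$ from an interval to $R$ has the form $x \mapsto F(x, a)$ for some $F \in \F$ and some tuple $a$ from $R$.
\item If $\F$ is effectively closed under $F \mapsto \int_0^{x} F(p, z)\,dp$, then $R$ satisfies (Int).
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item Take a presentation $(e_0, e_1, c)$ of $f$. For $s \in T_V$ let $F_s$, $z_s$ be computed by Lemma~\ref{lem:local} from a name of $\st s$. It suffices to show that
\[ e_0(t) \equiv F_s(t, z_s) \qquad \text{for all } s, t \in T_V, \]
for then we may use any one $s$, with $c$ as the certificate. Fix $t$, and let $\tilde{e}(s) := F_s(t, z_s)$. This is a term because the stock is global.

Suppose $\st s = \st s' = r$, and write $\Delta(p) := F_s(p, z_s) - F_{s'}(p, z_{s'})$. For every variable $x$ of type $r$ we have $\Delta(x) \in I$. Taking $x$ outside $z_s$, $z_{s'}$ and $E_c$, Lemma~\ref{lem:subst}(3) gives $\Delta^{(n)}(r) \in I$ for all $n$. For every test $\lambda$, the analytic function $p \mapsto \lambda(\Delta(p))$ on $\RR$ then has zero Taylor series at $r$, so it vanishes. By Lemma~\ref{lem:tests}(1), $\Delta^{(n)}(\st t) \in I$ for all $n$. Items (3) and (1) of Lemma~\ref{lem:subst}, for a new variable of type $\st t$, now give $\Delta(t) \in I$.

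We have shown that $\st s = \st s'$ implies $\tilde{e}(s) \equiv \tilde{e}(s')$. Thus $(\tilde{e}, 0, c)$ is a presentation, and Corollary~\ref{cor:const} yields $\tilde{e}(s) \equiv \tilde{e}(t) \equiv e_0(t)$ for all $s$.

\item Write $f(x) = F(x,a)$, and take $G \in \F$ with $G^{(1)} = F$. For a term $t$ and an infinitesimal term $d$ we have $G(t + d, z) - G(t,z) - F(t,z)\,d \in (d^2)$. So $x \mapsto G(x,a)$ is a primitive of $f$. Subtract a constant to normalize it; uniqueness is (Con).\qedhere
\end{enumerate}
\end{proof}

\section{Models}\label{sec:models}

We now choose the stock. The table lists what we prove for the two resulting rings.

\begin{center}
\begin{tabular}{||l|c|c||}
\hline\hline
 & elementary & global analytic \\ \hline\hline
Kock--Lawvere axiom for all Weil algebras & $\bullet$ & $\bullet$ \\ \hline
Archimedean order, standard parts $\RE$ & $\bullet$ & $\bullet$ \\ \hline
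constancy principle & $\bullet$ & $\bullet$ \\ \hline
agreement with the $\epsilon$-$\delta$ derivative & $\bullet$ & $\bullet$ \\ \hline
$\exp$, $\sin$, $\cos$ & $\bullet$ & $\bullet$ \\ \hline\hline
local ring, field, square roots & $\bullet$ & \\ \hline
integration axiom & & $\bullet$ \\ \hline\hline
\end{tabular}
\end{center}

\subsection{Elementary Functions}

Start with rational polynomials, $\exp$, $\sin$, $\cos$, the reciprocal on $\RR \setminus \{0\}$, and the square root and the logarithm on $\RR_{>0}$. Close under composition and partial differentiation, and index the functions by the expressions which define them. Symbolic differentiation shows that this is a stock.

\begin{theorem}\label{thm:elem}
The effective topos contains a smooth line which satisfies (Fld) and (Sqrt), and on which $\exp$, $\sin$, $\cos$ act with their usual identities and derivatives.
\end{theorem}
\begin{proof}
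Use Theorem~\ref{thm:line} for this stock. If $\lnot(x_1 = 0 \land \ldots \land x_n = 0)$, then by (St) the standard parts are not all zero. By Markov's principle some $\st x_i$ is apart from zero, and the reciprocal can be applied to $x_i$. The identities $x \cdot x^{-1} = 1$ and $(\sqrt{x})^2 = x$, like all others, hold by Proposition~\ref{prop:ring}. The derivative of the action of $F \in \F$ is the action of $F^{(1)}$ by Taylor's formula.
\end{proof}

\begin{corollary}
Higher-order intuitionistic arithmetic with \textbf{ECT}, Markov's principle and dependent choice is consistent with the existence of a smooth line satisfying (Fld) and (Sqrt).
\end{corollary}
\begin{proof}
All of these hold in $\Eff$.
\end{proof}

\subsection{Global Analytic Functions}

This time start with rational polynomials, $\exp$, $\sin$, $\cos$ and $x \mapsto (1 + x^2)^{-1/2}$, and close also under $F \mapsto \int_0^x F(p,z)\,dp$. Derivatives can be eliminated symbolically, differentiating under the integral sign, and integration is a computable operation. So we obtain a global stock.

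\begin{theorem}\label{thm:glob}
The effective topos contains a smooth line which satisfies (Int), and on which $\exp$, $\sin$, $\cos$ act with their usual identities and derivatives.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:line} and~\ref{thm:global}; the last part is proved as in Theorem~\ref{thm:elem}.
\end{proof}

This ring does not satisfy (Fld). If it did, Theorem~\ref{thm:global}(1) would extend the reciprocal on $[1,2]$ to an analytic function on $\RR$.

\subsection{Limitations}

In the usual sheaf models the functor $(-)^D$ has a right adjoint, and the well-adapted ones have both integration and smooth step functions~\cite{Kock,MR}. No choice of a smooth line reproduces these features in $\Eff$.

\begin{proposition}
Let $R$ be any smooth line in $\Eff$.
\begin{enumerate}
\item The functor $(-)^D$ has no right adjoint.
\item If $R$ satisfies (Int), there is no $\sigma\colon R \to R$ with $\sigma' \geq 0$ which equals $0$ on $R_{<0}$ and $1$ on $R_{>1}$.
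\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item In $\Eff$ the terminal object is projective, and every object is a quotient of one with stable equality~\cite{vO}. If $(-)^D$ had a right adjoint, it would preserve epimorphisms. Then $D$ would be projective, hence a retract of an object with stable equality. By (St) this gives $D = \{0\}$, contrary to uniqueness in (KL).
\item In $\Eff$ there is a Specker sequence: rationals $s_n \in [0,1]$ such that for every $r \in \RE$ there are $N$ and $\delta > 0$ with $|r - s_n| \geq \delta$ for all $n \geq N$~\cite[Chapter~3]{BR}. Suppose $\sigma$ exists, and let $\sigma_n(x) := \sigma(2^n (x - s_n))$. For each $x$ the values $\sigma_n'(x)$ are eventually zero, so $f := \sum_n \sigma_n'$ is a map $R \to R$. Let $g$ be its primitive. For every $N$ the map $g - \sum_{n < N} \sigma_n$ has a nonnegative derivative. By (Der) and bisection, the induced map on $\RE$ is nondecreasing. Thus $\st g(3) - \st g(-1) \geq N$ for all $N$, which is impossible.\qedhere
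\end{enumerate}
\end{proof}

We do not know whether some smooth line in $\Eff$ satisfies both (Fld) and (Int).

\end{document}
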